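\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{geometry}
\usepackage[onehalfspacing]{setspace}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{Tight Guarantees for Any Number of Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A symmetric function $\W$ turns the types of $n$ agents into an output that they share. A lower guarantee is a function $g$ such that $\sum_i g(x_i)\leq \W(x)$ at all profiles; it is tight if it cannot be raised. For $n=2$ and $\W$ smooth and strictly supermodular, Bogomolnaia and Moulin parametrised the tight guarantees by their contact sets, which are the decreasing symmetric curves of a square. They left open the case $n\geq 3$.

We show that 1) for every $n$, and without differentiability, the tight guarantees form a Hilbert cube, homeomorphic to the same space of curves, and 2) one ordinal property characterises the sets of profiles on which contact can occur for some $\W$.

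The closed form of the two person result does not survive. If $n\geq 3$, then 3) the two \textit{Stand Alone} guarantees are the only tight guarantees additive in $\W$, and 4) for every smooth $\W$ with positive cross derivatives, contact sets cannot be recognised by regrouping a bounded number of profiles.
\end{abstract}

\section{Introduction and the punchline}

In the model of the commons of Bogomolnaia and Moulin \cite{BM}, each of $n$ agents has a type $x_i$ in an interval $\X=[L,H]$, $L<H$. Together they divide the output $\W(x_1,\dots,x_n)$, where $\W$ is symmetric and continuous. We can promise the share $g(t)$ to every agent of type $t$ if and only if
\begin{equation}
\sum_{i=1}^{n}g(x_i)\leq \W(x)\quad\text{for all }x\in\X^n. \label{feas}
\end{equation}
Such a \textit{lower guarantee} is \textit{tight} if no other one is everywhere at least as large. The profiles where (\ref{feas}) is an equality form its \textit{contact set}. Upper guarantees are defined by the opposite inequality.

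The function $\W$ is (strictly) \textit{supermodular} if, for $t<t'$, the difference $\W(t',y)-\W(t,y)$ increases (strictly) in each coordinate of $y\in\X^{n-1}$. Then the Unanimity share $\frac1n\W(t,\dots,t)$ is the only tight upper guarantee \cite[Proposition 4.1]{BM}, and the problem is to describe the set $\G$ of tight lower guarantees. We speak only of this case, and drop the word ``lower''. Changing $\W$ into $-\W$ translates every result to the upper guarantees of submodular functions.

\paragraph{Two agents}

Let $\Lambda$ be the set of weakly decreasing curves that join the corners $(L,H)$ and $(H,L)$ of $\X^2$ and are symmetric around the diagonal; vertical and horizontal segments are allowed. Theorem 7.1 in \cite{BM} solves the problem when $n=2$ and $\W$ is strictly supermodular and continuously differentiable. The contact sets of tight guarantees are then exactly the curves $\gamma\in\Lambda$, and the curve through $(a,a)$ gives
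\begin{equation}
g(t)=\tfrac12\W(a,a)+\int_a^t\partial_1\W(s,\gamma(s))\,ds. \label{two}
\end{equation}
So one parameter space serves for all technologies. Moreover the contact sets do not depend on $\W$, and we recognise them by comparing profiles two at a time. Question Q2 in \cite{BM} asks for a generalisation to $n\geq3$, and names the shape of contact sets as the obstacle.

\paragraph{The punchlines}

The parameter space is the same for any number of agents. If $\W$ is strictly supermodular, differentiable or not, then $\G$ is homeomorphic to $\Lambda$, and both are copies of the Hilbert cube $[0,1]^{\mathbb N}$.

The description of contact sets extends too. The only restriction valid for all such $\W$ is that no contact profile is obtained from another one by raising two or more types.

The other two features of (\ref{two}) fail as soon as $n\geq 3$. Exactly two contact sets are common to all technologies, and comparing $k$ profiles at a time is not enough for any $k$. Our homeomorphism is not explicit, and these negative results show that it cannot be given by a formula linear in $\W$, as (\ref{two}) is.

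\subsection{Overview of the results}

Section 2 constructs an explicit infinite dimensional family of tight guarantees when inputs are substitutes. It shows how the contact sets depart from the two person picture.

Section 3 collects tools that need no modularity assumption: an iteration that produces all tight guarantees (Lemma 3.1), and the $n$ person version of the integral (\ref{two}) (Proposition 3.1).

Our main result is Theorem 4.1, on the parameter space. Theorem 5.1 identifies the sets on which contact occurs for \textit{some} technology, and Theorem 6.1 those on which it occurs for \textit{all} of them. The latter yields an axiomatic characterisation of the two Stand Alone guarantees (Corollary 6.1). Theorem 6.2 rules out tests of bounded size for a \textit{given} technology. Section 7 states what remains open, and the longer proofs are in Section 8.

\subsection{Related literature}

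\paragraph{Guarantees}

For $n\geq3$, \cite{BM} brackets $\G$ by the two Stand Alone guarantees, finds a finite and a one dimensional family in $\G$ when inputs are substitutes, and computes $\G$ for rank-separable functions, which are never strictly supermodular. We know of no earlier description of the whole set $\G$ for a strictly supermodular function of three or more types.

\paragraph{Optimal transport}

Tight guarantees are the self-conjugate potentials of symmetric multi-marginal transport; see the survey \cite{DGN}. Section 3 adapts standard arguments of that field, and we claim little novelty for it. The averaging step in Lemma 3.1 goes back to Dress \cite{Dr} for $n=2$; see \cite{BCD} for symmetric potentials. Our stable sets are the cyclically monotone sets, and Proposition 3.1 $i)$ is the symmetric form of a lemma of Griessler \cite{Gr}.

The easy half of Theorem 5.1 is akin to a necessary condition of Ahn and Fuchs \cite{AF} for a copula to be minimal. Theorem 6.1 recalls Dall'Aglio's result that three or more non degenerate random variables are pairwise countermonotonic only in mutually exclusive configurations (see \cite{PW}). Here we may only use symmetric test functions, which cannot isolate a pair of coordinates.

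\paragraph{Topology}

For $n=2$ and $-\W$ a metric, $-\G$ is the tight span of that metric \cite{Dr}. Lim, M\'emoli, Wan, Wang and Zhou \cite{LM} show that the tight span of a sphere is a Hilbert cube, using its convexity. Our set $\G$ contains no segment when $\W$ is smooth \cite[Section 9.11]{BM}, so we use instead Toru\'nczyk's characterisation of the Hilbert cube \cite{To}.

\section{Example 2.1}

We write $\overset{k}{t}$ for $k$ coordinates equal to $t$, and $x_N=\sum_i x_i$. Let $n\geq3$ and $\W(x)=F(x_N)$, with $F$ strictly convex and continuously differentiable.

Choose integers $\ell,h\geq1$ with $\ell+h=n-1$, and types $L<b<c<H$. Choose decreasing homeomorphisms $\lambda:[b,c]\to[L,b]$ and $\eta:[b,c]\to[c,H]$ such that
\[
s(t)=\ell\lambda(t)+t+h\eta(t)
\]
increases strictly. There is an infinite dimensional set of choices whenever $\ell(b-L)+h(H-c)<c-b$.

For $t\in[b,c]$, call $(\overset{\ell}{\lambda(t)},t,\overset{h}{\eta(t)})$ a \textit{team}. Each type $u\in\X$ belongs to exactly one team, whose total input we denote $\sigma(u)$. The function $\sigma$ is continuous.\smallskip

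\textbf{Lemma 2.1} \textit{There is a tight guarantee $g$ with $g'(u)=F'(\sigma(u))$ for all $u$. Up to permutations, its contact profiles are the teams.}\smallskip

\textbf{Proof} Since $s$ increases, $\lambda$ and $\eta$ are Lipschitz. All partial derivatives of $D(x)=F(x_N)-\sum_i g(x_i)$ vanish at a team, so $D$ is constant over teams. Choose the constant of integration in $g$ to make it zero. It is enough to show that any minimiser $x$ of $D$ is a team.

If $x_N>s(c)=\max\sigma$, all partial derivatives of $D$ at $x$ are positive. Then $x_i=L$ for all $i$, which is absurd. Similarly $x_N\geq s(b)$, so $x_N=s(t)$ for some $t$. The first order conditions give $\sigma(x_i)=s(t)$ for all $i$. This holds also at the end points, because $\sigma$ is maximal at $L$ and minimal at $H$. Hence $x_i\in\{\lambda(t),t,\eta(t)\}$.

If $t=b$ or $t=c$, only two values are available, and $x_N$ fixes their multiplicities. Otherwise $\lambda(t)<t<\eta(t)$. As $g$ is strictly convex on $[b,c]$, at most one coordinate equals $t$: moving two of them apart would lower $D$. The equality $x_N=s(t)$ now forces the multiplicities $\ell,1,h$. $\blacksquare$\smallskip

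For instance take $n=3$, $\X=[0,5]$ and the teams $(\frac{4-t}{3},t,\frac{16-t}{3})$, $1\leq t\leq4$. They move from $(1,1,5)$ to $(0,4,4)$. None is unanimous, and none contains both $L$ and $H$. With two agents every contact set has a profile of each kind.

\section{Guarantees and contact sets: general properties}

In this section $\W$ is any symmetric continuous function. Set $M=\max|\W|$, and let $\omega(\delta)$ be the largest change in $\W$ when one type moves by at most $\delta$. Functions are compared in the supremum norm. All sets of profiles in this paper, other than auxiliary sets in proofs, are \textit{symmetric}, i.e., invariant under permutations of coordinates.\smallskip

\textbf{Definition 3.1} \textit{The slack of a function $g$ on $A\subseteq\X$ is $D_g(x)=\W(x)-\sum_i g(x_i)$, for $x\in A^n$. We call $g$ a guarantee on $A$ if $D_g\geq0$, and write $\C(g)=\{x:D_g(x)=0\}$. A subset of $A^n$ is full if each type in $A$ appears in one of its profiles. The set of tight guarantees on $A$ is $\G(A)$, and $\G=\G(\X)$.}\smallskip

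\textbf{Remark 3.1} A guarantee $h$ on $A$ is at most $M/n$. So its extension $\overline h$ by the value $-2M$ outside $A$ is a guarantee on $\X$. If $h\leq g$ are two guarantees, then $\C(h)\subseteq\C(g)$, and $g=h$ at each type that appears in $\C(h)$.\smallskip

\textbf{Lemma 3.1} \textit{Let $A$ be $\X$ or a finite subset of $\X$.}

\noindent$i)$ \textit{A guarantee on $A$ is tight if and only if its contact set is full. The set $\G(A)$ is compact, and its elements have modulus of continuity $\omega$.}

\noindent$ii)$ \textit{There is a continuous retraction $r_A$ from the space of bounded functions on $A$ onto $\G(A)$, such that $r_A(h)\geq h$ whenever $h$ is a guarantee. We write $r=r_{\X}$.}\smallskip

\textbf{Proof} For bounded $h$ define
\[
e_h(t)=\inf_{y\in A^{n-1}}D_h(t,y),\qquad Th=h+\tfrac1n e_h .
\]
The map $T$ is Lipschitz, and $Th$ is a guarantee because $e_h(x_i)\leq D_h(x)$ for all $i$. If $h$ is itself a guarantee then $e_h\geq0$, so $Th\geq h$ and $D_{Th}(t,y)\leq D_h(t,y)-\frac1ne_h(t)$. Therefore $0\leq e_{Th}\leq(1-\frac1n)e_h$. It follows that the iterates of $T$ converge, uniformly on bounded sets, to a continuous retraction $r_A$ onto the fixed points of $T$.

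A fixed point satisfies $g(t)=\inf_y\{\W(t,y)-\sum_jg(y_j)\}$. So it has modulus $\omega$, the infimum is attained, and $g$ is a guarantee with a full contact set. Any such guarantee is tight by Remark 3.1. Conversely a tight $g$ lies between $-2M$ and $M/n$, because $\max\{g,-2M\}$ is a guarantee. Then $Tg\geq g$ implies $Tg=g$. Compactness follows from the Arzel\`a--Ascoli theorem. $\blacksquare$\smallskip

\textbf{Definition 3.2} \textit{A regrouping of a list of profiles is another list containing the same types, with the same total multiplicities. A set $\Gamma$ is $k$-stable if no list of at most $k$ profiles in $\Gamma$, repetitions allowed, has a regrouping with a smaller total output. It is stable if it is $k$-stable for all $k$.}\smallskip

These properties are unchanged when we add to $\W$ a separable function $\sum_iw(x_i)$. They make sense for discontinuous $\W$, and pass to pointwise limits.\smallskip

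\textbf{Proposition 3.1} $i)$ \textit{A set $\Gamma$ is stable if and only if $\Gamma\subseteq\C(g)$ for some $g\in\G$.}

\noindent$ii)$ \textit{Suppose $\W$ is continuously differentiable, and $\Gamma$ is stable and full. Pick $x^0\in\Gamma$ and, for each type $s$, any $\gamma(s)\in\X^{n-1}$ such that $(s,\gamma(s))\in\Gamma$. The only guarantee whose contact set contains $\Gamma$ is}
\begin{equation}
g(t)=\frac1n\W(x^0)+\frac1n\sum_{i=1}^n\int_{x_i^0}^{t}\partial_1\W(s,\gamma(s))\,ds. \label{int}
\end{equation}
\textit{The map $g\mapsto\C(g)$ is then a bijection from $\G$ onto the inclusion maximal stable sets.}\smallskip

\textbf{Proof} in Section 8.1.\smallskip

For $n=2$ and $x^0=(a,a)$, equation (\ref{int}) is (\ref{two}).

\section{Strictly supermodular problems with $n$ agents}

The curves in $\Lambda$ are those of equation $x_1+x_2=L+H+u(x_1-x_2)$, where $u$ is an even $1$-Lipschitz function on $[L-H,H-L]$ vanishing at both ends. We give $\Lambda$ the topology of uniform convergence of $u$. It is thus an infinite dimensional compact convex subset of a Banach space. By the theorem of Keller and Klee \cite{Kl}, any such set is homeomorphic to the Hilbert cube.\smallskip

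\textbf{Theorem 4.1} \textit{Fix any $n\geq2$ and any continuous, strictly supermodular $\W$. The set $\G$ of its tight guarantees is homeomorphic to the Hilbert cube. Equivalently, there is a bicontinuous bijection from $\Lambda$ onto $\G$.}\smallskip

In particular every neighbourhood of a tight guarantee in $\G$ has infinite dimension. Strictness cannot be dropped: for rank-separable supermodular functions the dimension of $\G$ is at most $n-1$ \cite[Theorem 6.1]{BM}.\smallskip

We use the following result.\smallskip

\textbf{Toru\'nczyk's Theorem} (\cite{To}; see also \cite{vM}) \textit{A compact metric absolute retract $Y$ is homeomorphic to the Hilbert cube if, for every $k$, any two continuous maps from $[0,1]^k$ into $Y$ can be uniformly approximated by continuous maps with disjoint images.}\smallskip

\textbf{Proof of Theorem 4.1} By Lemma 3.1, $\G$ is a compact retract of a Banach space, hence an absolute retract. It is therefore enough to find two continuous maps from $\G$ into itself, arbitrarily close to the identity, with disjoint images. The first map will make every guarantee follow, on a short interval, one of finitely many given functions. The second will make sure that no guarantee does.\smallskip

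\textit{Step 1. Approximation on a grid.} Let $A$ be a $\delta$-grid, i.e., a finite set of types such that every type is within $\delta$ of $A$. For $g\in\G$ let $v=r_A(g|_A)$. Then $v$ is tight on $A$, depends continuously on $g$, and $v\geq g$ on $A$. We claim that
\begin{equation}
f\in\G\text{ and }f\geq v\text{ on }A\quad\Longrightarrow\quad\|f-g\|\leq2(n-1)\omega(\delta). \label{close}
\end{equation}
Indeed $f$ and $g$ have modulus $\omega$, so $f\geq g-2\omega(\delta)$ on $\X$. Given $t$, pick $(t,y)\in\C(g)$. Then $f(t)\leq\W(t,y)-\sum_jf(y_j)\leq g(t)+2(n-1)\omega(\delta)$.

Define $\Phi_A(g)=r(\overline v)$. This map is continuous and within $2(n-1)\omega(\delta)$ of the identity. By Remark 3.1, each type of $A$ appears in a contact profile of $\Phi_A(g)$ that lies in $A^n$.\smallskip

\textit{Step 2. The first map.} For a closed interval $J\subseteq\X$ of positive length and a continuous function $\varphi$ on $J$, define the closed set
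\[
Z(\varphi,J)=\{g\in\G:\ g-\varphi\text{ is constant on }J\}.
\]
Fix a $\delta$-grid $A$ containing $L$, and a type $p>L$ such that $(L,p]$ does not meet $A$. For $c\in A^{n-1}$ set $\Delta_c(t)=\W(t,c)-\W(L,c)$. With $v$ as in Step 1, define $h=v$ on $A$ and
\begin{equation}
h(t)=v(L)+\min_{c\in A^{n-1}}\Big\{\Delta_c(t)+\frac1nD_v(L,c)\Big\}\quad\text{for }t\in(L,p]. \label{ext}
\end{equation}

We check that $h$ is a guarantee on $A\cup(L,p]$. Take a profile $y$ of such types, let $I=\{i:y_i\in(L,p]\}$, and obtain $x\in A^n$ by lowering these coordinates to $L$. Raising them back one at a time, supermodularity gives $\W(y)-\W(x)\geq\sum_{i\in I}\Delta_{x_{-i}}(y_i)$. Using $c=x_{-i}$ in (\ref{ext}) for each $i\in I$,
\[
\sum_ih(y_i)\leq\sum_iv(x_i)+\W(y)-\W(x)+\frac{|I|}{n}D_v(x)\leq\W(y).
\]
So $\Psi(g)=r(\overline h)$ is at least $v$ on $A$. The map $\Psi$ is continuous, and by (\ref{close}) it is within $2(n-1)\omega(\delta)$ of the identity.

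The set $S=\{c\in A^{n-1}:D_v(L,c)=0\}$ is not empty, as $v$ is tight on $A$. For $t$ close enough to $L$ the minimum in (\ref{ext}) is attained at some $c\in S$. Then $(t,c)$ is a contact profile of $h$, so
\[
\Psi(g)(t)=h(t)=v(L)+\varphi_S(t),\qquad\text{where }\varphi_S=\min_{c\in S}\Delta_c .
\]
This holds also at $t=L$. Therefore the image of $\Psi$ is covered by the \textit{countable} family $\mathcal Z$ of sets $Z(\varphi_S,[L,L+\frac1m])$, where $\varnothing\neq S\subseteq A^{n-1}$ and $m$ is a positive integer with $L+\frac1m\leq p$.\smallskip

\textit{Step 3. For any set $Z(\varphi,J)$ and any $\delta'>0$, there is a $\delta'$-grid $B$ such that the image of $\Phi_B$ misses $Z(\varphi,J)$.} Let
\[
E=\{(t,y)\in J\times\X^{n-1}:\ t\text{ minimises }\W(\cdot,y)-\varphi\text{ over }J\}.
\]
If $g\in Z(\varphi,J)$, every contact profile $(t,y)$ of $g$ with $t\in J$ lies in $E$. Note that $E$ does not depend on $g$.

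If $(t,y)$ and $(t',y')$ are in $E$, adding the two minimality inequalities gives
\[
\W(t,y)+\W(t',y')\leq\W(t',y)+\W(t,y').
\]
By strict supermodularity, one of these profiles cannot exceed the other in every coordinate. So a line parallel to $(1,\dots,1)$ meets $E$ at most once.

Take a $\frac{\delta'}{2}$-grid $B_0$ inside $(L,H)$ that meets the interior of $J$. For small $\theta>0$, the translate $B=B_0+\theta$ is a $\delta'$-grid meeting $J$. Each of the finitely many profiles in $B_0^n$ is translated into $E$ for at most one value of $\theta$. Hence we can choose $\theta$ so that $B^n\cap E=\varnothing$. Fix $t\in B\cap J$. For every $g\in\G$, Step 1 provides a contact profile $(t,y)\in B^n$ of $\Phi_B(g)$. It is not in $E$, so $\Phi_B(g)\notin Z(\varphi,J)$.\smallskip

\textit{Step 4. The second map.} The continuous maps from $\G$ into itself form a complete metric space. For $Z\in\mathcal Z$, those whose image misses $Z$ form an open subset, by compactness. This subset is dense: compose any map with the maps $\Phi_B$ of Step 3. By Baire's theorem there are maps arbitrarily close to the identity whose image misses every $Z\in\mathcal Z$, and therefore misses the image of $\Psi$. As $\delta$ was arbitrary, the proof is complete. $\blacksquare$

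\section{The shape of contact sets}

\textbf{Definition 5.1} \textit{A set $\Gamma$ is thin if any two of its profiles such that $x\leq y$ differ in at most one coordinate. Its hull is $\Gamma^\ast=\{z:\ x\leq z\leq y\text{ for some }x,y\in\Gamma\}$.}\smallskip

For $n=2$ the closed, full and thin sets are the curves in $\Lambda$; these are the only properties used to prove Lemma 7.2 in \cite{BM}. In general the hull of a thin set is thin: it only adds the segments parallel to an axis with both ends in $\Gamma$.\smallskip

\textbf{Theorem 5.1} \textit{Fix $n\geq2$ and a closed and full set $\Gamma$. The following are equivalent:}

\noindent$i)$ \textit{$\Gamma\subseteq\C(g)$ for some tight guarantee $g$ of some strictly supermodular $\W$;}

\noindent$ii)$ \textit{$\Gamma$ is thin.}

\textit{In that case we can choose $\W$ of class $C^\infty$, and $g$ such that $\C(g)=\Gamma^\ast$.}\smallskip

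\textbf{Proof} Suppose $x\leq y$ differ in coordinate $1$ and in another one. Exchanging their first coordinates lowers total output, by strict supermodularity. So a $2$-stable set is thin, and $i)$ implies $ii)$.

Conversely let $\Gamma$ be thin. Let $\Gamma^\downarrow$ (resp. $\Gamma^\uparrow$) be the set of points in $\mathbb R^n$ weakly below (resp. above) some point of $\Gamma$. These sets are closed and symmetric, and their intersection is $\Gamma^\ast$. Any closed set is the zero set of a non negative $C^\infty$ function. Averaging over permutations, we get symmetric such functions $\rho^\downarrow,\rho^\uparrow$ for these two sets. Define
\[
\W(x)=\int_{\prod_i[L-1,\,x_i]}\rho^\downarrow(z)\,dz+\int_{\prod_i[x_i,\,H+1]}\rho^\uparrow(z)\,dz .
\]
The first integral vanishes if $x\in\Gamma^\downarrow$ and is positive otherwise. For $i\neq j$, its cross derivative $\partial_{ij}$ is the integral of $\rho^\downarrow$ over a face of the box that contains $x$ (for $n=2$, the value at $x$). So it is non negative, and positive if $x\notin\Gamma^\downarrow$. The same statements hold for the second integral and $\Gamma^\uparrow$.

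Thus $\W\geq0$ vanishes exactly on $\Gamma^\ast$, and $\partial_{ij}\W\geq0$ is positive outside $\Gamma^\ast$. Take a non degenerate rectangle in the directions $i,j$. As $\Gamma^\ast$ is thin, it misses the lowest or the highest corner, so the integral of $\partial_{ij}\W$ over the rectangle is positive. Hence $\W$ is strictly supermodular. The guarantee $g=0$ has the full contact set $\Gamma^\ast$, so it is tight. $\blacksquare$\smallskip

For example, any closed and full subset of a hyperplane $x_N=\text{constant}$ is exactly the contact set of a tight guarantee of some smooth, strictly supermodular $\W$.

\section{What is special to two person problems}

\subsection{Contact sets common to all technologies}

The two Stand Alone guarantees are
\[
g_L(t)=\W(t,\overset{n-1}{L})-\frac{n-1}{n}\W(\overset{n}{L}),\qquad
g_H(t)=\W(t,\overset{n-1}{H})-\frac{n-1}{n}\W(\overset{n}{H}).
\]
They are tight for every supermodular $\W$ \cite[Theorem 4.1]{BM}. Let $\Gamma_L$ be the set of profiles with at most one type different from $L$, and define $\Gamma_H$ similarly. Clearly $g_L$ is the only function with zero slack on $\Gamma_L$, and likewise for $g_H$.\smallskip

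\textbf{Theorem 6.1} \textit{Fix $n\geq3$. A closed and full set is stable for every $C^\infty$ strictly supermodular $\W$ if and only if it is $\Gamma_L$ or $\Gamma_H$.}\smallskip

\textbf{Proof} in Section 8.2.\smallskip

Suppose the agents share two commons, and use the same types in both. Additivity requires that their guarantee be the same whether we treat the two commons separately or as one. For $n=2$ and smooth technologies, each curve in $\Lambda$ defines by (\ref{two}) a rule with this property.\smallskip

\textbf{Corollary 6.1} \textit{Fix $n\geq3$. Let $\mathcal D$ be a set of symmetric continuous supermodular functions, closed under addition and containing all $C^\infty$ strictly supermodular ones. Suppose a rule selects a tight guarantee $g^{\W}$ for each $\W\in\mathcal D$. Then $g^{\W+\W'}=g^{\W}+g^{\W'}$ for all $\W,\W'$ if and only if the rule always selects $g_L$ or always selects $g_H$.}\smallskip

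\textbf{Proof} ``If'' is clear. Under additivity the non negative slacks add up, so $\C(g^{\W+\W'})=\C(g^{\W})\cap\C(g^{\W'})$. For each type $t$, the compact sets $\{y:(t,y)\in\C(g^{\W})\}$ therefore have the finite intersection property. So $\Gamma=\bigcap_{\W\in\mathcal D}\C(g^{\W})$ is closed and full. It is stable for all $\W\in\mathcal D$, hence equal to $\Gamma_L$ or $\Gamma_H$. $\blacksquare$

\subsection{No test of bounded size}

If $n=2$ and $\W$ is smooth and strictly supermodular, a closed, full and $2$-stable set is a curve in $\Lambda$, and is therefore stable. With more agents no bound on the number of profiles will do. This is so even for sets that differ from two person contact sets only by the addition of agents of type $L$.

For $\gamma\in\Lambda$, let $\Gamma_\gamma$ consist of the permutations of $(x_1,x_2,\overset{n-2}{L})$, where $(x_1,x_2)\in\gamma$. This set is closed and full.\smallskip

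\textbf{Theorem 6.2} \textit{Fix $n\geq3$ and a strictly supermodular $\W$ of class $C^2$ with $\partial_{12}\W(\overset{n}{L})>0$. For every $k$ there is a curve $\gamma\in\Lambda$ such that $\Gamma_\gamma$ is $k$-stable, but is not contained in the contact set of any guarantee.}\smallskip

\textbf{Proof} in Section 8.3.\smallskip

So stability cannot be replaced by $k$-stability in Proposition 3.1, for any such technology. This includes $\W(x)=(x_N)^2$ and, for positive types, $\W(x)=\prod_ix_i$.

\section{Some open questions}

\textbf{Q1} \textit{An explicit parametrisation.} The retraction $r$ is explicit and reaches every tight guarantee, but it is not one-to-one. The bijection in Theorem 4.1 is not explicit, and for $n\geq3$ it cannot be additive in $\W$. Can it be chosen continuous in $\W$?\smallskip

\noindent\textbf{Q2} \textit{Weakly supermodular functions.} By Lemma 3.1 the set $\G$ is always a compact absolute retract. For which supermodular functions is its dimension finite?

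\section{Appendix: missing proofs}

\subsection{Proposition 3.1}

\textit{Statement} $i)$. A regrouping preserves the sum of $g$ over all types. So the contact set of a guarantee is stable.

Conversely let $\Gamma$ be stable. As $\G$ is compact, we can assume that $\Gamma$ is finite. Let $A$ be the set of its types, $m_t(y)$ the number of occurrences of $t$ in the profile $y$, and $b_t=\sum_{x\in\Gamma}m_t(x)$. Consider the linear program
\[
\min\Big\{\sum_{y\in A^n}\pi_y\W(y):\ \pi\geq0,\ \sum_y\pi_ym_t(y)=b_t\text{ for all }t\in A\Big\}.
\]
The indicator of $\Gamma$ is feasible, and the feasible set is a polytope with rational vertices. Multiplied by a common denominator $q$, an optimal vertex is a regrouping of $q$ copies of $\Gamma$. By stability the value of the program is $\sum_{x\in\Gamma}\W(x)$. Duality gives a guarantee $v$ on $A$ with $\sum_tb_tv(t)=\sum_{x\in\Gamma}\W(x)$, that is $\Gamma\subseteq\C(v)$. Take $g=r(\overline v)$.\smallskip

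\textit{Statement} $ii)$. A guarantee $g$ with $\Gamma\subseteq\C(g)$ is tight because $\Gamma$ is full, so it is Lipschitz by Lemma 3.1. Each type $s$ minimises $\W(\cdot,\gamma(s))-g$. Therefore $g'(s)=\partial_1\W(s,\gamma(s))$ almost everywhere; in particular the right hand side is integrable. Integrate from $x_i^0$ to $t$, sum over $i$, and use $\sum_ig(x_i^0)=\W(x^0)$. This gives (\ref{int}), hence uniqueness.

In particular $g\mapsto\C(g)$ is one-to-one on $\G$. If $g\in\G$ and $\C(g)\subseteq\Gamma'$ with $\Gamma'$ stable, then $\Gamma'\subseteq\C(f)$ for some $f\in\G$, and $f=g$ by uniqueness. So $\C(g)$ is maximal. By $i)$ every maximal stable set is of this form. $\blacksquare$

\subsection{Theorem 6.1}

The sets $\Gamma_L,\Gamma_H$ are stable because they lie in $\C(g_L),\C(g_H)$. Conversely fix $\Gamma$ closed, full, and stable for all $C^\infty$ strictly supermodular functions.

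Let $U,V$ be subintervals of $\X$ containing $H$, and let $N_U(x)$ count the coordinates of $x$ in $U$. The indicators of $U$ and $V$ are pointwise limits of $C^\infty$ functions $u_m$ and $v_m$ with positive derivatives. The functions $\sum_{i\neq j}u_m(x_i)v_m(x_j)$ are symmetric and strictly supermodular. They converge to $N_UN_V-N_{U\cap V}$, whose last term is separable. So \textit{$\Gamma$ is stable for $N_UN_V$}.\smallskip

\textit{Step 1. If $x,y\in\Gamma$ then $|N_U(x)-N_U(y)|\leq1$.} If $N_U(x)\geq N_U(y)+2$, exchange a type of $x$ in $U$ with a type of $y$ outside $U$. This lowers the total of $N_U^2$, a contradiction.\smallskip

\textit{Step 2. A profile in $\Gamma$ takes at most two values.} If $x\in\Gamma$ takes three or more, choose $V\subset U$ so that $x$ has $\alpha\geq1$ types outside $U$, $\beta\geq1$ types in $U\setminus V$, and $\kappa\geq1$ types in $V$. Over $n$ copies of $x$ the total of $N_UN_V$ is
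\[
n(\beta+\kappa)\kappa=\frac{(n\kappa)^2}{\alpha+\kappa}+\frac{n\alpha\beta\kappa}{\alpha+\kappa}\geq\frac{(n\kappa)^2}{\alpha+\kappa}+\frac n2 .
\]
Regroup the $n\beta$ types in $U\setminus V$ into $\beta$ profiles; there $N_V=0$. Regroup the other types into $\alpha+\kappa$ profiles, spreading the $n\kappa$ types in $V$ as evenly as possible. In these profiles $N_U=N_V$, and this number takes at most two consecutive values, so its variance is at most $\frac14$. The new total is at most
\[
\frac{(n\kappa)^2}{\alpha+\kappa}+\frac{\alpha+\kappa}{4},
\]
which contradicts stability.\smallskip

\textit{Step 3. Either all profiles in $\Gamma$ contain $L$, or they all contain $H$.} Otherwise Step 1, with $U=(L,H]$ and $U=\{H\}$, shows that no profile in $\Gamma$ contains $L$ twice or $H$ twice. By fullness and Step 2, $\Gamma$ contains profiles $(H,\overset{n-1}{s})$ and $(L,\overset{n-1}{t})$. Since $n-1\geq2$, both $s$ and $t$ are interior types. For $U=(L,H]$ and $V=\{H\}$, the total of $N_UN_V$ over these two profiles is $n$. Exchanging $L$ with one copy of $s$ lowers it to $n-1$, a contradiction.\smallskip

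\textit{Step 4.} Suppose all profiles in $\Gamma$ contain $L$; the other case follows by reversing the order of types. By Step 2 they have the form $(\overset{j}{t},\overset{n-j}{L})$. Take one with $t>L$, and pick $t'\in(L,t)$. A profile of $\Gamma$ containing $t'$ has no type in $[t,H]$, so $j\leq1$ by Step 1. Thus $\Gamma\subseteq\Gamma_L$, with equality because $\Gamma$ is closed and full. $\blacksquare$

\subsection{Theorem 6.2}

We deform a curve for which (\ref{int}) is a guarantee into one for which it is not, and stop just after feasibility is lost.\smallskip

\textit{Step 0. Normalisation.} Translate types so that $L=0$, and subtract $\sum_ig_L(x_i)$ from $\W$. Now $\W(t,\overset{n-1}{0})=0$ for all $t$. Replace $\W(x)$ by $\W(\tau x)/(\tau^2\partial_{12}\W(\overset{n}{0}))$, and $H$ by $H/\tau$. For $\tau$ small we have $H>1$, and on the cube $K=[0,1]^n$ the function $\W$ and its derivatives up to order two are within $\varepsilon$ of those of $\sum_{i<j}x_ix_j$. Here $\varepsilon$ is as small as we please, and the constants in $O(\varepsilon)$ below depend only on $n$. None of these operations affects the statement.\smallskip

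\textit{Step 1. A path of curves.} For $a\in[0.51,\,0.8]$, let $\gamma_a$ be the piecewise linear decreasing involution of $[0,1]$ with vertices
\[
(0,1),\quad(0.4,\,0.9),\quad(a,a),\quad(0.9,\,0.4),\quad(1,0).
\]
Its slope is $-\frac14$ on $(0,0.4)$, and on the whole of $(0,0.8)$ if $a=0.8$. Adding the segments $\{0\}\times[1,H]$ and $[1,H]\times\{0\}$ gives a curve in $\Lambda$. Let $\Gamma_a$ be the corresponding set of profiles.

Define the continuous function $g_a$, with slack $D_a$, as follows: $g_a'(t)=\partial_1\W(t,\gamma_a(t),\overset{n-2}{0})$ on $[0,1]$, $g_a$ is constant on $[1,H]$, and $D_a(1,\overset{n-1}{0})=0$. Then $D_a(x)$ is jointly continuous in $(a,x)$, and of class $C^1$ in $x$ on $K$.

On $[0,1]^2$, both partial derivatives of $D_a(t,u,\overset{n-2}{0})$ vanish along the graph of $\gamma_a$. So $D_a=0$ on $\Gamma_a\cap K$, and then on $\Gamma_a$ by Step 0. The derivative in $t$ has the sign of $u-\gamma_a(t)$, which is that of $t-\gamma_a(u)$. Hence:\smallskip

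\noindent(A) \textit{If $x\in K$ has at most two positive coordinates, then $D_a(x)\geq0$, with equality only on $\Gamma_a$.}\smallskip

By Step 0 and strict supermodularity, $\W(\cdot,y)$ increases strictly unless $y=0$. Writing $x\wedge1$ for the profile truncated at $1$, we get:\smallskip

\noindent(B) \textit{If $x\notin K$, then $D_a(x)\geq D_a(x\wedge1)$, with equality only on $\Gamma_a$.}\smallskip

\textit{Step 2. Let $x$ be a local minimiser of $D_a$ on $K$, with $x_1\geq\dots\geq x_n$ and $x_3>0$. Then $a\neq0.8$, $x_2<a$ and $x_3>0.01$.}

As $x_1>0$ we have $\partial_1D_a(x)\leq0$. The cross derivatives of $\W$ are positive on $K$, so
\[
\partial_1\W(x_1,x_2,\overset{n-2}{0})<\partial_1\W(x)\leq\partial_1\W(x_1,\gamma_a(x_1),\overset{n-2}{0}).
\]
Thus $x_2<\gamma_a(x_1)\leq\gamma_a(x_2)$, which means $x_2<a$. In particular $x_2$ and $x_3$ are interior.

Suppose $x_2<0.4$ or $a=0.8$. Then $g_a''=-\frac14+O(\varepsilon)$ near $x_2$ and $x_3$. Raise $x_2$ and lower $x_3$ at unit speed: the second derivative of $D_a$ is $-2+\frac12+O(\varepsilon)<0$. This is impossible at a local minimum. So $a\neq0.8$ and $x_2\in[0.4,a)$, where
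\[
x_2+\gamma_a(x_2)\geq\min\{1.3,\,2a\}\geq1.02 .
\]
The first order conditions read $x_j+\gamma_a(x_j)=x_N+O(\varepsilon)$ for $j=2,3$. As $\gamma_a(x_3)\leq1$, they give $x_3\geq0.02-O(\varepsilon)>0.01$.\smallskip

\textit{Step 3. The threshold.} By Step 2 and (A), $D_{0.8}\geq0$ on $K$. Next,
\[
\int_0^{0.4}\gamma_a=0.38,\qquad\int_0^1\gamma_a=0.4+\frac a2,\qquad -ng_a(0)=g_a(1)-g_a(0).
\]
Since $g_a'=\gamma_a+O(\varepsilon)$, we get
\[
D_{0.51}(0.4,0.4,0.4,\overset{n-3}{0})=0.48-3\times0.38+0.655+O(\varepsilon)=-0.005+O(\varepsilon)<0 .
\]
Let $a^\ast>0.51$ be the smallest $a$ for which $D_a\geq0$ on $K$. By (B), $D_{a^\ast}\geq0$ everywhere.

If $a<a^\ast$ then $\Gamma_a$ is not stable, so it lies in no contact set. Indeed, otherwise Proposition 3.1 $ii)$, applied on $[0,1]$ to $\Gamma_a\cap K$, would show that $g_a$ is a guarantee on $[0,1]$.

Write $x^{(j)}$ for the $j$-th largest coordinate of $x$. Properties (A), (B) and Step 2 give
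\begin{equation}
D_{a^\ast}(x)=0\text{ and }x\notin\Gamma_{a^\ast}\quad\Longrightarrow\quad0.01<x^{(3)}\leq x^{(2)}<a^\ast. \label{zeros}
\end{equation}

\textit{Step 4. For $a$ close to $a^\ast$, we have $D_a(x)\geq0$ whenever $x^{(3)}\leq0.005$.}

By (B) we can restrict attention to $K$. By (\ref{zeros}), $D_{a^\ast}$ is positive on the compact set $\{x\in K:x^{(3)}=0.005\}$, and so is $D_a$ for $a$ close to $a^\ast$. In view of (A), a negative minimum of $D_a$ over $\{x\in K:x^{(3)}\leq0.005\}$ would be attained at a point with $0<x^{(3)}<0.005$. That point would be a local minimiser on $K$, contrary to Step 2.\smallskip

\textit{Step 5. Given $k$, the set $\Gamma_a$ is $k$-stable for $a<a^\ast$ close enough to $a^\ast$.}

Suppose not. Along a sequence $a\to a^\ast$, some list of at most $k$ profiles in $\Gamma_a$ has a regrouping with smaller output, that is, with negative total slack $D_a$. Pass to a subsequence along which the length of the list and the permutation of types defining the regrouping are fixed, and all types converge. In the limit we obtain a list in $\Gamma_{a^\ast}$ and a regrouping of it with total slack at most zero. So all profiles of this regrouping are zeros of $D_{a^\ast}$. By Step 4 one of them satisfies $x^{(3)}\geq0.005$, and is therefore outside $\Gamma_{a^\ast}$.

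Give weight $1$ to the types in $(0,a^\ast)$, weight $-1$ to those in $(a^\ast,1)$, and weight $0$ to all others. Each profile in $\Gamma_{a^\ast}$ has total weight $0$. By (\ref{zeros}), any other zero of $D_{a^\ast}$ has at least two types of weight $1$ and at most one of weight $-1$. So the limit list has total weight zero, and its regrouping has positive total weight. They contain the same types, which is a contradiction. $\blacksquare$

\end{document}
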